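# The critical penalty for the contact process on scale-free spatial random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the contact process in which a vertex of degree $x$ infects a neighbour of degree $y$ at rate $\lambda/f(x,y)$. The underlying graph is a geometric inhomogeneous random graph or scale-free percolation, in any dimension, with power-law exponent $\tau\in(2,3)$. For the penalty $f=\max(x,y)^\mu$ we show that the infection survives locally for every $\lambda>0$ if and only if $\mu<1$. On Galton–Watson trees with the corresponding degree law, Bartha, Komjáthy and Valesin showed that every $\mu>\max(1/2,3-\tau)$ already produces an extinction phase. We also locate the transition on a finer scale. Writing $z=\max(x,y)$, a penalty of order $z/\log z$ produces an extinction phase, and no penalty of smaller order does. The difference from trees is caused by rare groups of hubs that share their neighbours. On finite graphs of expected size $n$, the same criterion separates survival for time $\exp(n^{1-o(1)})$ from extinction in expected time $O(n)$.

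## 1 Introduction

Contact networks tend to have both heavy-tailed degrees and strong clustering. Geometric inhomogeneous random graphs (GIRGs) [4] and scale-free percolation (SFP) [6] reproduce both features. On these graphs and their relatives, the classical contact process has no epidemic threshold: an arbitrarily weak infection can persist [1, 7, 14]. This relies on the assumption that a hub infects each neighbour as quickly as an ordinary vertex does.

Komjáthy, Lapinskas and Lengler [10] removed this assumption for first passage percolation, where vertices never recover. They slowed down each edge by a polynomial in the expected degrees of its endpoints, and found the penalty at which explosion stops. Bartha, Komjáthy and Valesin [2] then brought such penalties to the contact process, on Galton–Watson trees and the configuration model. Their arguments for sublinear penalties use the tree structure, and they left the extension to spatial graphs open. To our knowledge, the only cases understood on spatial graphs are the unpenalised process and penalties that grow at least linearly, for which a small $\lambda$ gives extinction on every graph [2].

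We solve the spatial problem for $\tau\in(2,3)$. The answer differs from the one on trees.

### 1.1 A simple example: the max penalty on infinite GIRGs

Take a Poisson process in $\mathbb R^d$ and give its points i.i.d. weights with $\mathbb P(W\ge w)=w^{1-\tau}$. Join $u$ and $v$ with probability $1\wedge(W_uW_v/|u-v|^d)^\alpha$, where $\alpha>1$. Write $D_v$ for the degree of $v$. Infected vertices recover at rate $1$, and the infection crosses an edge $uv$ at rate $\lambda/(D_u\vee D_v)^\mu$.

> **Theorem 1.1.** Let $\tau\in(2,3)$. If $\mu<1$, then for every $\lambda>0$ the infection survives locally with positive probability. If $\mu\ge1$, then it dies out almost surely for small $\lambda$.

The second statement is from [2], and the first is new. The threshold depends on none of $\tau$, $\alpha$ and $d$.

### 1.2 Extensions

Theorem 3.3 treats general penalties and shows that the transition occurs at order $z/\log z$, where $z$ is the larger of the two degrees. Its extinction part therefore goes beyond the linear penalties of [2]. For polynomial penalties, an extinction phase exists exactly when $\deg f\ge1$ (Corollary 3.4). The results include SFP and the local limit of hyperbolic random graphs. Theorem 3.6 gives the counterpart for finite GIRGs.

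### 1.3 Comparison to trees and to first passage percolation

The local limit of a configuration model with exponent $\tau$ is a Galton–Watson tree whose offspring law has tail exponent $\tau-2$. For the max penalty and small $\lambda$, the two settings compare as follows.

| Penalty exponent | Galton–Watson tree [2] | GIRG and SFP |
|---|---|---|
| $\mu<1/2$ | local survival | local survival |
| $1/2<\mu<3-\tau$ | global survival only | local survival |
| $\frac12\vee(3-\tau)<\mu<1$ | extinction | local survival |
| $\mu\ge1$ | extinction | extinction |

The value $3-\tau$ is also the explosion threshold in [10] for the max penalty with exponential edge lengths. It plays no role for the contact process on the same graphs.

Other effects of clustering are known. Komjáthy, Seiler and Valesin [12] show that large cliques can remove the threshold of the unpenalised process on random intersection graphs. The structures responsible here are dense bipartite graphs with very unequal sides.

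### 1.4 Proof techniques

**Survival.** Suppose that $k$ hubs of degree about $m$ lie in a region of volume about $m$. They then share order $m$ neighbours. If $k$ is a large multiple of the penalty $f(m,m)$, this group holds the infection for time $e^{cm}$ (Section 4). Such groups have density at least $m^{-O(k)}$.

To travel between groups we use the greedy paths through doubly-exponentially growing boxes of [10], which build on [11]. The logarithms of the penalties along such a path are bounded by a geometric series. A journey therefore succeeds with probability $m^{-O(k)}$, and survival follows when $k\log m=o(m)$ (Section 5). Passing the infection between long-lived subgraphs is a classical strategy for stars [5, 8, 15].

**Extinction.** In [10], explosion is excluded by counting paths, with the penalty offsetting the degrees along the path. We count trees in place of paths (Section 6). The main difficulty is that the rates depend on the actual degrees, and a single empty region can lower the degrees of many hubs at once. We handle this by comparing the graph with one built on a thinner but heavier-tailed Poisson process.

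## 2 Notation

We write $|x|$ for the maximum norm, so balls are cubes. Cubes used for counting vertices are half-open. We let $\Lambda_N$ be the cube of volume $N$ centred at the origin. We write $u\sim v$ for adjacency and $e(S,U)$ for the number of edges between disjoint sets $S$ and $U$. The constants $c,C>0$ may change from line to line.

We use two standard tools. The first is the Chernoff bound $\mathbb P(X\le(1-t)\mathbb EX)\le e^{-t^2\mathbb EX/2}$, valid when $X$ is Poisson or a sum of independent indicators [9]. The second is the Mecke formula [13, Theorem 4.4]. It states that the expected sum of a nonnegative functional over $n$-tuples of distinct Poisson points is the integral, against the $n$-fold intensity, of its expectation with those $n$ points added.

## 3 Formal definitions and statements of results

### 3.1 Definitions of infinite models

**Definition 3.1 (IGIRG and SFP).** Let $d\ge1$. The vertex set is a unit-intensity Poisson process on $\mathbb R^d$ for the infinite GIRG (IGIRG), and $\mathbb Z^d$ for SFP. We write $\nu$ for Lebesgue measure in the first case and for counting measure on $\mathbb Z^d$ in the second.

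Vertices carry i.i.d. weights $W_v\ge1$ with law $F$, and $\mathbb P(W\ge w)$ is regularly varying with index $1-\tau$, where $\tau>2$. Given the positions and weights, each pair $u,v$ is independently an edge with probability $h(u-v,W_u,W_v)$, which is symmetric in $u$ and $v$. We assume that for some $\kappa\in(0,1]$ and $\alpha\in(1,\infty]$,
$$\kappa\,\rho\Big(\frac{|x|^d}{\kappa ww'}\Big)\le h(x,w,w')\le\rho\Big(\frac{\kappa|x|^d}{ww'}\Big).\tag{3.1}$$
Here $\rho(s)=1\wedge s^{-\alpha}$ if $\alpha<\infty$, and $\rho=\mathbf 1_{[0,1]}$ if $\alpha=\infty$.

Condition (3.1) holds for the usual GIRG and SFP connection probabilities in any norm, with or without nearest-neighbour edges in SFP. It also holds for the local limits of hyperbolic random graphs identified in [11]. The assumptions imply
$$h(x,w,w')\ge\kappa\ \text{ if }|x|^d\le\kappa ww',\qquad \int h(x,w,w')\,\nu(dx)\le Cww',\tag{3.2}$$
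and $\mathbb P(W\in[w,2w])=w^{1-\tau+o(1)}$ as $w\to\infty$. In particular, all degrees are almost surely finite.

**Definition 3.2 (Penalised contact process [2]).** Let $f:[1,\infty)^2\to(0,\infty)$ and $\lambda>0$. Each vertex receives *recovery marks* at rate $1$. Each directed edge $(u,v)$ receives *arrows* at rate
$$r(u,v)=\lambda/f(D_u,D_v).$$
These Poisson processes are independent. A vertex is infected at time $t$ if it can be reached from an initially infected vertex by a path that moves forward in time, uses finitely many arrows and meets no recovery mark.

We write $\xi_t$ for the infected set, and $T(o)$ for the extinction time when $\xi_0=\{o\}$. The process from $o$ *survives locally* if, with positive probability, $o$ is infected at arbitrarily large times.

The process is additive in the initial set and monotone in the rates. We use both facts freely.

### 3.2 Results for infinite models

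Consider the following two conditions on the penalty.

- **(S)** $f(x,y)\le\varphi(x\vee y)$ for a nondecreasing function $\varphi$ with $\varphi(z)=o(z/\log z)$.
- **(E)** $f(x,y)\ge c\,x/\log(ex)$ for some $c>0$ and all $x,y\geq 1$.

**Theorem 3.3.** *Let $G$ be IGIRG or SFP.*

*(i) Suppose that $\tau\in(2,3)$ and (S) holds. Then almost surely $G$ has an infinite component $\mathcal C$ such that, for every $\lambda>0$ and every $o\in\mathcal C$, the process from $o$ survives locally.*

*(ii) Suppose that $\tau>2$ and (E) holds. Then there is a deterministic $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, almost surely $\mathbb E[T(o)\mid G]<\infty$ for every vertex $o$.*

We say that there is an *extinction phase* if, for some $\lambda>0$, the process dies out almost surely from every vertex.

**Corollary 3.4.** *Let $\tau\in(2,3)$.*

*(a) Let $f=\sum_i a_ix^{\mu_i}y^{\nu_i}$ be a finite sum with $a_i>0$ and $\mu_i,\nu_i\ge0$. There is an extinction phase if and only if $\deg f:=\max_i(\mu_i+\nu_i)\ge1$.*

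*(b) Let $f=z/(\log ez)^a$ with $z=x\vee y$. There is an extinction phase if and only if $a\le1$.*

*In all the remaining cases of (a) and (b), the process survives locally for every $\lambda>0$.*

*Proof.* Condition (S) holds if $\deg f<1$ or $a>1$, and (E) holds if $a\le1$. For $\deg f\ge1$ we recall the argument of [2]. Choose $i$ with $\mu_i+\nu_i\ge1$. Then
$$\sum_{v\sim u}r(u,v)D_v^{\nu_i}\le(\lambda/a_i)D_u^{1-\mu_i}\le(\lambda/a_i)D_u^{\nu_i}.$$
Hence $\mathbb E\sum_{v\in\xi_t}D_v^{\nu_i}\le e^{-(1-\lambda/a_i)t}D_o^{\nu_i}$, first on finite subgraphs and then on $G$ by monotone convergence. This gives extinction for $\lambda<a_i$. ∎

Theorem 1.1 follows in the same way, since $(x^\mu+y^\mu)/2\le(x\vee y)^\mu\le x^\mu+y^\mu$.

### 3.3 Finite models and results

**Definition 3.5.** $\mathrm{GIRG}(n)$ is the subgraph of IGIRG induced by $\Lambda_n$. The rates on it are computed from its own degrees. We write $T_n$ for the extinction time when all vertices are initially infected.

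**Theorem 3.6.** *(i) If $\tau\in(2,3)$ and (S) holds, then $\mathbb P(T_n\ge\exp(n^{1-\varepsilon}))\to1$ for all $\lambda,\varepsilon>0$.*

*(ii) If $\tau>2$ and (E) holds, then there are $\lambda_0,C>0$ such that $\mathbb E T_n\le Cn$ for all $\lambda\le\lambda_0$ and all $n$.*

Theorems 3.3 and 3.6 also hold for the rates $\lambda/f(W_u,W_v)$, which penalise weights as in [10]. Indeed, the arguments of $f$ enter the proofs only through Lemma 5.1(a) and inequality (6.1), and both remain true with $W_v$ in place of $D_v$ on the left-hand side.

We do not determine the critical penalty for $\tau\ge3$, and we do not prove that $n^{1-\varepsilon}$ in Theorem 3.6(i) can be replaced by $cn$.

## 4 Long-lived traps

In this section the graph is fixed, and the rates $r(u,v)=r(v,u)$ lie in $(0,1]$.

**Definition 4.1.** A *$(k,m)$-trap* consists of a set $H$ of $k$ *hubs* and a disjoint set $L$ of $m$ *leaves* such that:

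- **(T1)** the hubs, in a specified order, form a path;
- **(T2)** $e(S,U)\ge\kappa|S||U|/2$ for all $S\subseteq L$ and $U\subseteq H$ with $|S|\ge m/30$ and $|U|\ge k/4$.

The trap is *active* when at least $m/10$ of its leaves are infected.

Throughout the section we assume that all hub–leaf edges have rate at least $r$, that $m$ exceeds a large absolute constant, and that
$$8/(\kappa r)\le k\le m/1000.\tag{4.1}$$

**Lemma 4.2 (Persistence).** *There is an absolute constant $c_0>0$ with the following property. If the trap is active at time $0$, then with probability at least $1-e^{-c_0m}$ it is active at time $1$. This holds even if only marks and arrows inside the trap are used.*

*Proof.* We expose the randomness in three steps.

*Step 1: recoveries of leaves.* Let $L_0$ be the set of leaves with no recovery mark in $[0,1]$, and let $S=L_0\cap\xi_0$. Since $1/e>1/3$, the Chernoff bound gives $|L_0|\ge m/3$ and $|S|\ge m/30$, except with probability $e^{-cm}$. Condition on such an outcome.

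*Step 2: recoveries of hubs and arrows into hubs.* By (T2), fewer than $k/4$ hubs have fewer than $\kappa|S|/2$ neighbours in $S$. Each of the other hubs receives arrows from $S$ at total rate at least
$$r\kappa m/60\ge R:=2m/(15k).$$
Call such a hub *supplied* at time $t$ if it has received an arrow from $S$ in $[0,t]$ that is later than all its recovery marks in $[0,t]$. A supplied hub is infected.

Let $\theta$ be the time in $[0,1]$ during which a given one of these hubs is not supplied. Time $0$ and each recovery mark start a wait for the next arrow. So $\theta$ is dominated by a sum of $1+\mathrm{Poi}(1)$ independent exponential variables of rate $R$. Hence
$$\mathbb Ee^{R\theta/2}\le\mathbb E\,2^{1+\mathrm{Poi}(1)}=2e,\qquad\text{and so}\qquad\mathbb P(\theta>1/2)\le2e\cdot e^{-m/(30k)}.$$
Different hubs behave independently. The probability that at least $k/4$ of them have $\theta>1/2$ is therefore at most
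$$2^k(2e)^ke^{-m/120}\le e^{-m/200},$$
by (4.1). Outside this event, there is a set $U$ of at least $k/2$ hubs, each supplied for total time at least $1/2$.

*Step 3: arrows into leaves.* By (T2), fewer than $m/30$ leaves have fewer than $\kappa|U|/2$ neighbours in $U$. So at least $3m/10$ leaves of $L_0$ have at least $\kappa k/4$ neighbours in $U$. Each of these leaves independently receives an arrow from a supplied hub with probability at least $1-e^{-r\kappa k/8}>1/2$, and it then stays infected until time $1$. By the Chernoff bound, at least $m/10$ leaves do so, except with probability $e^{-cm}$. ∎

For a walk $\pi=(v_0,\dots,v_\ell)$ with $\ell\ge1$, put
$$p(\pi)=(30\ell)^{-\ell}\prod_{i=1}^\ell r(v_{i-1},v_i).$$

**Lemma 4.3 (Transmission).** *Suppose that $v_0$ is infected at time $0$. Then $v_\ell$ is infected at time $1$ with probability at least $p(\pi)$. If $\pi$ visits all hubs of a trap, then that trap is active at time $1$ with probability at least $p(\pi)/2$.*

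*Proof.* Let $\mathcal A$ be the event that no vertex of $\pi$ has a recovery mark in $[0,1]$, and that for each $i$ there is an arrow from $v_{i-1}$ to $v_i$ during $(\frac{i-1}{2\ell},\frac i{2\ell}]$. Then
$$\mathbb P(\mathcal A)\ge e^{-(\ell+1)}\prod_{i=1}^\ell\frac{r(v_{i-1},v_i)}{4\ell}\ge p(\pi).$$
On $\mathcal A$, all vertices of $\pi$ are infected throughout $[1/2,1]$. This proves the first claim.

Let $\mathcal B$ be the event that at least $m/10$ leaves have no recovery mark in $[0,1]$ and receive an arrow from a hub during $(1/2,1]$. Steps 1 and 3 above, with $U=H$, give $\mathbb P(\mathcal B)\ge1/2$. Conditioning on $\mathcal A$ removes some recovery marks and does not affect arrows after time $1/2$. Thus $\mathbb P(\mathcal B\mid\mathcal A)\ge1/2$. On $\mathcal A\cap\mathcal B$ the trap is active at time $1$. ∎

## 5 Greedy paths between traps

In this section we prove Theorem 3.3(i). Fix $\lambda>0$. By monotonicity we may lower the rates to
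$$r(u,v)=1\wedge\frac{\lambda}{\varphi(D_u\vee D_v)}.$$
Note that $\varphi(z)\le Cz$ for all $z\ge1$. Asymptotic notation refers to $N\to\infty$.

Since $\tau\in(2,3)$, we can choose $b\in(\frac12,\frac1{\tau-1})$, and then $\gamma\in(1,\frac43]$ and $\eta\in(0,1)$, such that
$$b(1+1/\gamma)>1,\qquad 1-b\gamma(\tau-1)>\eta.\tag{5.1}$$
Set
$$B=\frac\gamma{\gamma-1}\ge4,\qquad A=4B,\qquad m=\Big\lceil\Big(1\vee\frac{4A}{c_0}\Big)\log N\Big\rceil.$$
Then $m\asymp\log N$ and $m\ge\log N$. The failure probability in Lemma 4.2 is at most $N^{-4A}$.

### 5.1 The core of a box

The *core* $K_N$ is the set of vertices in $\Lambda_N$ of weight at least $N^b$.

**Lemma 5.1.** *There are constants $C_0,c>0$ such that, for large $N$, the following hold with probability at least $1-N^{-c}$.*

*(a) Every vertex $v\in\Lambda_N$ has $W_v\le N$ and $D_v\le C_0(W_v+\log N)$.*

*(b) At least $N^\eta$ vertices in $\Lambda_N$ have weight at least $N^{\gamma b}$.*

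*(c) Any two vertices of $K_N$ have a common neighbour in $K_N$.*

*Proof.* The expected number of vertices in $\Lambda_N$ with weight above $N$ is $N^{2-\tau+o(1)}$. Given the position of $v$ and $W_v=w$, the degree $D_v$ is Poisson or a sum of independent indicators. Its mean is at most $Cw$ by (3.2), so $\mathbb Ee^{D_v}\le e^{2Cw}$. With $C_0=2C\vee3$, the degree bound fails at $v$ with probability at most $N^{-3}$. Summing over $v$ gives (a).

The count in (b) is Poisson or binomial with mean $N^{1-b\gamma(\tau-1)+o(1)}$. So (b) follows from (5.1) and the Chernoff bound.

For (c), condition on positions and weights with $s:=|K_N|\ge N^\eta$. Since $N\le\kappa N^{2b}$, each pair in $K_N$ is an edge with probability at least $\kappa$. Thus (c) fails with probability at most $s^2(1-\kappa^2)^{s-2}$. ∎

### 5.2 Finding traps and joining them to the core

Let $M=2^{d+2}m/\kappa$. Under Lemma 5.1(a), vertices in $\Lambda_N$ of weight at most $2M$ have degree at most $C_1m$, for a constant $C_1$. Edges between such vertices then have rate at least $r$, where we set
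$$r=1\wedge\frac\lambda{\varphi(C_1m)},\qquad k=\Big\lceil\frac{2400}{\kappa r}\Big\rceil.$$
Condition (S) gives the key estimate
$$k\log m=o(m)=o(\log N).\tag{5.2}$$
In particular, (4.1) holds for large $N$.

Define volumes $V_j=N^{\gamma^{j-J}}$ for $1\le j\le J$, where $J$ is the integer for which $V_1\in[m^{3/2},m^{3\gamma/2})$. Then $V_J=N$, $V_1\le m^2$ and $J=O(\log\log N)$.

**Proposition 5.2.** *For large $N$, with probability at least $1-5e^{-m^\eta}$, the cube $\Lambda_N$ contains at least $N^{1-o(1)}$ vertex-disjoint $(k,m)$-traps with the following properties.*

- *All their vertices have weight at most $2M$.*
- *For each trap there is a path $z_0,z_1,\dots,z_J$ in $\Lambda_N$, where $z_0$ is its last hub and $W_{z_j}\in[V_j^b,2V_j^b]$ for $j\ge1$. In particular, $z_J\in K_N$.*

*Proof.* Pack $\Lambda_N$ with $N^{1-o(1)}$ disjoint cubes of side $\lceil(4m)^{1/d}\rceil$. Each has volume and $\nu$-measure in $[4m,\kappa M]$. Fix one such cube $Q_0$.

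*A trap in $Q_0$.* Order the vertices of $Q_0$ lexicographically. Call $Q_0$ *occupied* if it has at least $k+m$ vertices, the first $k$ have weights in $[M,2M]$, the next $m$ have weights at most $M$, and these vertices form a trap with the first $k$ as hubs.

With probability $1-o(1)$ there are at least $k+m$ vertices and the $m$ proposed leaves have weights at most $M$, because $m\,\mathbb P(W>M)\to0$. Condition on positions and weights as required. By (3.2), every hub–hub and hub–leaf pair is an edge with probability at least $\kappa$. So (T1) has probability at least $\kappa^{k-1}$. Independently, by the Chernoff bound and a union bound, (T2) fails with probability at most
$$4^m\exp(-\kappa mk/960)\le e^{-m}.$$
For large $N$, the cube is therefore occupied with probability at least
$$\tfrac12\big(\kappa\,\mathbb P(W\in[M,2M])\big)^k\ge m^{-3k}=N^{-o(1)},$$
where the last step is (5.2).

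*The path to the core.* Fix cubes $Q_0\subset Q_1\subset\dots\subset Q_J=\Lambda_N$ such that $Q_j$ has volume $V_j$ for $j\geq 1$. Suppose that $Q_0$ is occupied. Given $z_{j-1}\in Q_{j-1}$, let $z_j$ be its lexicographically first neighbour in $Q_j\setminus Q_{j-1}$ with weight in $[V_j^b,2V_j^b]$, if there is one.

Every vertex of $Q_j\setminus Q_{j-1}$ in this weight range is adjacent to $z_{j-1}$ with probability at least $\kappa$. This follows from (3.2) and two inequalities, both valid for large $N$:

- For $j=1$, we have $V_1\le\kappa MV_1^b$, because $V_1^{1-b}\le m^{2(1-b)}=o(m)$.
- For $j\ge2$, we have $V_j\le\kappa V_{j-1}^bV_j^b$, by (5.1).

Also $\nu(Q_j\setminus Q_{j-1})\ge V_j/2$. Conditionally on the weighted graph inside $Q_{j-1}$, step $j$ therefore fails with probability at most
$$\exp\Big(-\tfrac\kappa2V_j\,\mathbb P\big(W\in[V_j^b,2V_j^b]\big)\Big)\le\exp(-V_j^\eta).$$
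So, given that $Q_0$ is occupied, the construction fails with probability at most $J\exp(-m^{3\eta/2})\le e^{-m^\eta}$.

*Counting.* Let $X$ be the number of occupied cubes, and let $X'$ be the number of occupied cubes whose path construction fails. Different cubes are occupied independently, and $\mathbb EX\ge N^{1-o(1)}$. Thus $\mathbb P(X\le\mathbb EX/2)\le e^{-\mathbb EX/8}$. Markov's inequality gives $\mathbb P(X'\ge\mathbb EX/4)\le4e^{-m^\eta}$. Outside these two events, $X-X'\ge\mathbb EX/4$. ∎

Call $N$ *good* if the conclusions of Lemma 5.1 and Proposition 5.2 both hold. For large $N$,
$$\mathbb P(N\text{ is not good})\le6\exp(-(\log N)^\eta).\tag{5.3}$$
The traps from Proposition 5.2 are called *traps of scale $N$*. The *route* of such a trap is its hub path followed by $z_1,\dots,z_J$.

Let $N$ be large and good. We record three estimates.

**(W1)** Each edge inside $K_N$ has rate at least $c/N$. This follows from Lemma 5.1(a).

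**(W2)** The product of the rates along a route is at least $N^{-B-o(1)}$. Indeed, $z_{j-1}$ and $z_j$ have weights at most $V_j$, and $\log N\le V_j$. So their degrees are at most $2C_0V_j$, and the edge between them has rate at least $c/V_j$. The product is therefore at least $r^kc^J\prod_jV_j^{-1}$. Here $\prod_jV_j\le N^B$, and $r^kc^J=N^{-o(1)}$ by (5.2).

**(W3)** If $\ell=o(\log N/\log\log N)$, then $(30\ell)^{-\ell}=N^{-o(1)}$. By (5.2), this applies to any walk made of a bounded number of routes of scale $N$ or $N^\gamma$ and $O(\log\log N)$ further edges.

By (T2), an active trap has an infected leaf adjacent to a hub. Starting at that leaf and then following the route gives an *exit walk* to $K_N$. The bound in (W2) holds for exit walks too.

**Lemma 5.3.** *Let $N$ be large and good, and suppose that a trap of scale $N$ is active at time $t$. Then any given trap of scale $N$ is active at time $t+1$ with conditional probability at least $N^{-A}$. If $N^\gamma$ is also good, the same holds for any given trap of scale $N^\gamma$.*

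*Proof.* For a target of scale $N$, take an exit walk, then at most two edges in $K_N$, and then the route of the target in reverse. This walk $\pi$ visits all hubs of the target. By (W1)–(W3), $p(\pi)\ge N^{-2B-2-o(1)}$.

For a target of scale $N^\gamma$, Lemma 5.1(b) provides a vertex in $K_N\cap K_{N^\gamma}$. We pass through it, using at most two edges in each core. This gives $p(\pi)\ge N^{-(1+\gamma)(B+2)-o(1)}$.

Both $2B+2$ and $(1+\gamma)(B+2)$ are at most $3.5B<A$. Now apply Lemma 4.3. ∎

### 5.3 Local survival

*Proof of Theorem 3.3(i).* Let $N_i=\exp(\gamma^i)$, so that $N_{i+1}=N_i^\gamma$. By (5.3) and the Borel–Cantelli lemma, almost surely $N_i$ is good for all $i\ge i_0$, for some $i_0$. Fix such a graph.

For $i\ge i_0$, choose a vertex $y_i\in K_{N_i}\cap K_{N_{i+1}}$ and a trap $\mathcal H_i$ of scale $N_i$. All these cores lie in one infinite component $\mathcal C$. This component does not depend on $\lambda$, because the cores do not. Fix $o\in\mathcal C$.

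Suppose that $\mathcal H_i$ is active. Follow its exit walk, then pass through $y_{i-1},y_{i-2},\dots,y_{i_0}$ using at most two edges in each core, and finish with a fixed walk from $y_{i_0}$ to $o$. We have $\prod_{j\le i}N_j\le N_i^B$ and $i=O(\log\log N_i)$. So this walk satisfies $p(\pi)\ge N_i^{-3B-o(1)}$. For large $i$, Lemma 4.3 shows that $o$ is infected one time unit later with probability at least $N_i^{-A}$.

Start the process from $o$ and fix a large $i_1$. Let $\sigma_{i_1}$ be the first integer time at which $\mathcal H_{i_1}$ is active. By Lemma 4.3, $\mathbb P(\sigma_{i_1}<\infty)>0$. For $i\ge i_1$, let $\sigma_{i+1}$ be the first integer time after $\sigma_i$ at which $\mathcal H_{i+1}$ is active.

Condition on the process up to time $\sigma_i<\infty$, and consider the next $t_i=\lceil N_i^{2A}\rceil$ integer times. We bound three failure events.

- By Lemma 4.2, $\mathcal H_i$ is inactive at one of these times with probability at most $t_iN_i^{-4A}$.
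- By Lemma 5.3, the probability that $\mathcal H_i$ is active at all of these times and $\mathcal H_{i+1}$ at none is at most $(1-N_i^{-A})^{t_i}$.
- Likewise, the probability that $\mathcal H_i$ is active at all of these times and $o$ is infected at none is at most $(1-N_i^{-A})^{t_i}$.

The sum is at most $N_i^{-A}$ for large $i$. Outside the three events, $\sigma_{i+1}<\infty$ and $o$ is infected after time $\sigma_i$.

Choose $i_1$ so that $\sum_{i\ge i_1}N_i^{-A}<1$. Then with positive probability no failure ever occurs. Since $\sigma_i\to\infty$, the process survives locally. Applying this to $\lambda=1,\frac12,\frac13,\dots$ and using monotonicity gives the statement for all $\lambda>0$ at once. ∎

## 6 Counting trees to show extinction

In this section we prove Theorem 3.3(ii).

### 6.1 From the contact process to trees

For a finite subtree $\mathcal T$ of $G$ containing $o$, orient its edges away from $o$ and let $r(\mathcal T)$ be the product of their rates. Put
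$$Z(o)=\sum_{\mathcal T\ni o}r(\mathcal T),$$
where the one-vertex tree contributes $1$.

The next lemma is a tool for which we claim no novelty. The idea of keeping ancestors infected comes from Bhamidi, Nam, Nguyen and Sly [3] and is also used in [12]. The resulting chain is a version of the reversible growth model studied by Puha [16].

**Lemma 6.1.** *On any locally finite graph with positive rates, $\mathbb ET(o)\le Z(o)$.*

*Proof.* First let the graph be finite. Use the marks and arrows to drive a chain on subtrees, started at $\{o\}$.

- An arrow from $u\in\mathcal T$ to $v\notin\mathcal T$ adds $v$ as a child of $u$.
- A recovery mark at a childless vertex removes that vertex. Removing $o$ leads to the state $\varnothing$.

Every infected vertex belongs to the current tree. So $T(o)$ is at most the hitting time of $\varnothing$.

Add a transition from $\varnothing$ to $\{o\}$ at rate $1$. The chain is then irreducible, and it is reversible for the measure that gives mass $1$ to $\varnothing$ and mass $r(\mathcal T)$ to $\mathcal T$. The mean length of a cycle from $\varnothing$ is therefore $1+Z(o)$. Of this, the mean time spent in $\varnothing$ is $1$, which proves the claim.

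For an infinite graph, exhaust it by finite subgraphs, keeping the rates. Infection paths are finite, so monotone convergence applies to $\mathbb ET(o)=\int_0^\infty\mathbb P(\xi_t\ne\varnothing)\,dt$. ∎

Put $\varepsilon=(\tau-2)/2$, so that $\mathbb EW^{1+\varepsilon}<\infty$. The main estimate of this section is the following.

**Proposition 6.2.** *Assume (E). Consider SFP, IGIRG or $\mathrm{GIRG}(n)$, with a vertex $o$ of given position and weight $w_0$. There are $\lambda_0,C>0$, independent of $n$ and $o$, such that $\mathbb EZ(o)\le Cw_0^\varepsilon$ for all $\lambda\le\lambda_0$.*

In the Poisson models, $o$ is added to the point process. We first prove a geometric lemma.

### 6.2 A covering inequality

Let $\Lambda$ be $\mathbb R^d$ or a cube. Fix finitely many points $(x_i,w_i)\in\Lambda\times[1,\infty)$ and numbers $s_i\in[0,1]$. Define
$$Q(x,w)=1-\prod_i\big(1-s_ih(x-x_i,w,w_i)\big),\qquad q(w)=\int_\Lambda Q(x,w)\,dx.$$

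**Lemma 6.3.** *With $K=3^d\kappa^{-3}$, we have $q(w)\le Kw\,q(w')$ for all $w,w'\ge1$.*

*Proof.* Let $U_i$ be independent with $\mathbb P(U_i\ge s)=\rho(s)$. Independently, retain each index $i$ with probability $s_i$. Let $B_i$ be the closed ball around $x_i$ of radius $(\kappa w_iU_i)^{1/d}$. Write $\theta B_i$ for its dilation about $x_i$ by the factor $\theta=(w/\kappa^2)^{1/d}\ge1$. All unions below are over retained indices.

The upper bound in (3.1) gives
$$Q(x,w)\le\mathbb P\Big(x\in\bigcup\theta B_i\Big).$$
For $p_i\in[0,1]$, concavity in $\kappa$ gives $1-\prod(1-\kappa p_i)\ge\kappa\big(1-\prod(1-p_i)\big)$. Together with the lower bound in (3.1) and $w'\ge1$, this yields
$$Q(x,w')\ge\kappa\,\mathbb P\Big(x\in\bigcup B_i\Big).$$

By the Vitali covering lemma, some subfamily of the retained balls $\theta B_i$ is disjoint and has threefold dilations covering $\bigcup\theta B_i$. The corresponding balls $B_i$ are also disjoint. Since $\Lambda$ is convex and contains $x_i$, we have $\mathrm{vol}(\Lambda\cap3\theta B_i)\le(3\theta)^d\,\mathrm{vol}(\Lambda\cap B_i)$. Hence
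$$\mathrm{vol}\Big(\Lambda\cap\bigcup\theta B_i\Big)\le(3\theta)^d\,\mathrm{vol}\Big(\Lambda\cap\bigcup B_i\Big).$$
Taking expectations gives $q(w)\le(3\theta)^d\kappa^{-1}q(w')=Kw\,q(w')$. ∎

### 6.3 The expected weight of trees

*Proof of Proposition 6.2.*

**Step 1: removing the logarithms.** The function $\log(ex)/x$ is nonincreasing on $[1,\infty)$. Considering the cases $D_u\le W_u$ and $D_u>W_u$ separately gives
$$\frac{\log(eD_u)}{D_u}\le\frac{\log(eW_u)}{D_u\wedge W_u}.\tag{6.1}$$
By (E), $r(u,v)$ is at most $C\lambda$ times this quantity.

There are at most $4^\ell$ ordered rooted trees $\mathfrak t$ with $\ell$ edges. Label the vertices of each by $0,\dots,\ell$ so that parents precede their children. Write $i^-$ for the parent of $i$, and $k_i$ for the number of children of $i$. A subtree of $G$ rooted at $o$ arises from exactly $\prod_ik_i!$ pairs consisting of an ordered tree and an embedding of it.

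We use the inequalities
$$\frac{(\log ew)^j}{j!}\le\varepsilon^{-j}(ew)^\varepsilon,\qquad(D\wedge W)^{-j}\le D^{-j}+W^{-j},$$
the second only at vertices with children. Expanding the resulting product gives
$$Z(o)\le1+w_0^\varepsilon\sum_{\ell\ge1}(C\lambda)^\ell\sum_{\mathfrak t}\ \sum_{\mathcal D\subseteq\{i:\,k_i\ge1\}}Y_\varepsilon(\mathfrak t,\mathcal D).\tag{6.2}$$
Here, for $\beta\ge0$,
$$Y_\beta(\mathfrak t,\mathcal D)=\sum_{v_1,\dots,v_\ell}\ \prod_{i=1}^\ell\frac{\mathbf 1\{v_i\sim v_{i^-}\}\,W_{v_i}^\beta}{\Delta_{i^-}},\qquad\Delta_i=\begin{cases}D_{v_i},&i\in\mathcal D,\\ W_{v_i},&i\notin\mathcal D.\end{cases}$$
In this sum $v_0=o$, the vertices $v_0,\dots,v_\ell$ are distinct, and terms with a vanishing indicator are zero.

For each $\ell$ there are at most $8^\ell$ pairs $(\mathfrak t,\mathcal D)$. It therefore suffices to prove that
$$\mathbb EY_\varepsilon(\mathfrak t,\mathcal D)\le C^\ell,\tag{6.3}$$
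with $C$ independent of $\mathfrak t$, $\mathcal D$, $o$ and $n$. Steps 2 and 3 do this for the Poisson models, and Step 4 for SFP.

**Step 2: changing the intensity.** Let $\Lambda$ be $\mathbb R^d$ or $\Lambda_n$. The weighted vertices form a Poisson process on $\Lambda\times[1,\infty)$ with intensity $\omega=dx\,F(dw)$. Define
$$\tilde\omega=\vartheta\,w^\varepsilon\,dx\,F(dw),\qquad\vartheta=\frac1{K\,\mathbb EW^{1+\varepsilon}}.$$
Write $\tilde{\mathbb E}$ for expectation in the graph built from $\tilde\omega$, with the same $h$ and the same root. We claim that
$$\mathbb EY_\varepsilon\le\vartheta^{-\ell}\,\tilde{\mathbb E}Y_0.\tag{6.4}$$

Write $a_i=(x_i,w_i)$ for weighted points, with $a_0$ the root. The Mecke formula gives
$$\mathbb EY_\varepsilon=\int\prod_{i=1}^\ell h(x_i-x_{i^-},w_i,w_{i^-})\,w_i^\varepsilon\ \prod_{i\notin\mathcal D}w_i^{-k_i}\ \Phi_\omega(a)\ \omega(da_1)\cdots\omega(da_\ell),$$
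where
$$\Phi_\omega(a)=\mathbb E\prod_{i\in\mathcal D}(I_i+X_i)^{-k_i}.$$
Here $I_i\ge1$ counts the neighbours of $a_i$ among $a_0,\dots,a_\ell$, given that the tree edges are present. The variable $X_i$ counts the neighbours of $a_i$ in the Poisson process. The vector $(I_i)$ is independent of $(X_i)$, and its law does not depend on the intensity.

The same formula with $\tilde\omega$ in place of $\omega$, and without the factors $w_i^\varepsilon$, gives $\tilde{\mathbb E}Y_0$. So (6.4) follows once we show that $\Phi_\omega\le\Phi_{\tilde\omega}$.

For $y>0$ and $j\geq 1$ we have $y^{-j}=\int_0^\infty t^{j-1}e^{-ty}\,dt/(j-1)!$. Hence it is enough to compare the joint Laplace transforms of $(X_i)_{i\in\mathcal D}$. For $t_i\ge0$, the Laplace functional of the Poisson process gives
$$\mathbb E\exp\Big(-\sum_{i\in\mathcal D}t_iX_i\Big)=\exp\Big(-\int Q\,d\omega\Big),$$
where $Q$ is as in Section 6.2 with $s_i=1-e^{-t_i}$. The same identity holds for $\tilde\omega$.

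Let $q_*=\inf_{w'\ge1}q(w')$. By Lemma 6.3,
$$\int Q\,d\tilde\omega=\vartheta\int w^\varepsilon q(w)\,F(dw)\le\vartheta K\,\mathbb E[W^{1+\varepsilon}]\,q_*=q_*\le\int Q\,d\omega.$$
Thus $\Phi_\omega\le\Phi_{\tilde\omega}$, and (6.4) is proved.

**Step 3: removing vertices one at a time.** Let $Y^{(j)}$ be defined like $Y_0$, but with the sum and product restricted to the labels $1,\dots,j$. Thus $Y^{(0)}=1$ and $Y^{(\ell)}=Y_0$.

If $j^-\in\mathcal D$, then the sum over $v_j$ of $\mathbf 1\{v_j\sim v_{j^-}\}/D_{v_{j^-}}$ is at most $1$. So $Y^{(j)}\le Y^{(j-1)}$.

If $j^-\notin\mathcal D$, apply the Mecke formula to $v_j$ alone. Adding a point can only increase the degrees in the remaining denominators, so we may use the degrees without that point as an upper bound for the summand. What remains of $v_j$ is the factor
$$\frac1{W_{v_{j^-}}}\int h(x-v_{j^-},w,W_{v_{j^-}})\,\tilde\omega(dx,dw)\le C\vartheta\,\mathbb EW^{1+\varepsilon},$$
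by (3.2). So $\tilde{\mathbb E}Y^{(j)}\le C\,\tilde{\mathbb E}Y^{(j-1)}$.

Iterating gives $\tilde{\mathbb E}Y_0\le C^\ell$. Together with (6.4), this proves (6.3) for the Poisson models.

**Step 4: the lattice.** Fix distinct sites $v_0,\dots,v_\ell$. Condition on all weights and on the presence of the tree edges, and write $w_i=W_{v_i}$. Let $X_i$ count the neighbours $y$ of $v_i$ that are lexicographically larger than $v_i$ and satisfy $|y-v_i|^d\le\kappa w_i$.

The $X_i$ depend on disjoint sets of pairs, so they are conditionally independent. At least $(\kappa w_i-1)/2$ sites $y$ are eligible, and each is a neighbour with probability at least $\kappa$. Hence there are constants $c,C>0$ with $\mathbb P(X_i\le cw_i)\le Ce^{-cw_i}$ for every $w_i\ge1$.

We have $D_{v_i}\ge X_i\vee k_i$. For $k_i\ge1$,
$$\mathbb E(X_i\vee k_i)^{-k_i}\le(cw_i)^{-k_i}+Ce^{-cw_i}k_i^{-k_i}\le(1+C)(cw_i)^{-k_i},$$
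where we used $(z/j)^j\le e^z$. It follows that
$$\mathbb EY_\varepsilon\le C^\ell\sum_{v_1,\dots,v_\ell}\mathbb E\prod_{i=1}^\ell\frac{h(v_i-v_{i^-},W_{v_i},W_{v_{i^-}})\,W_{v_i}^\varepsilon}{W_{v_{i^-}}}.$$
Weights at distinct sites are independent. Sum out the positions and weights of $v_\ell,\dots,v_1$ in this order. By (3.2), each contributes a factor of at most $C\,\mathbb EW^{1+\varepsilon}$. This proves (6.3) for SFP.

In all models, the expectation of the series in (6.2) is now bounded by a convergent geometric series when $\lambda$ is small. ∎

*Proof of Theorem 3.3(ii).* Let $\lambda\le\lambda_0$. By Proposition 6.2, and the Mecke formula in the Poisson case, the expected number of vertices $o$ with $Z(o)=\infty$ is zero. Now apply Lemma 6.1. ∎

## 7 Extension to finite-sized models

*Proof of Theorem 3.6(ii).* By additivity, $T_n=\max_oT(o)\le\sum_oT(o)$. Lemma 6.1, the Mecke formula and Proposition 6.2 give $\mathbb ET_n\le Cn\,\mathbb EW^\varepsilon$. ∎

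*Proof of Theorem 3.6(i).* View $\mathrm{GIRG}(n)$ inside IGIRG. Degrees in the finite graph are at most those in the infinite graph, and $\varphi$ is nondecreasing. So the rates of Section 5 remain lower bounds for the true rates, and we work with them.

By (5.3), $n$ is good with probability tending to $1$. Fix such a graph. It has $n_*$ disjoint traps of scale $n$, where $n^{1-o(1)}\le n_*\le n$. The walks between them in Lemma 5.3 stay inside $\Lambda_n$. Let $X_t$ be the number of active traps at the integer time $t$, so that $X_0=n_*$.

Condition on the process up to time $t$, and suppose that $X_t\ge1$. Let $R$ count the active traps that fail to stay active at time $t+1$ using only their own marks and arrows. The traps are disjoint, so by Lemma 4.2, $R$ is dominated by $\mathrm{Bin}(n_*,n^{-4A})$. Thus
$$\mathbb E2^R\le(1+n^{-4A})^{n_*}\le1+2n^{1-4A}.$$

If $X_t<n_*$, choose an inactive trap and let $I$ indicate that it is active at time $t+1$. Lemma 5.3 gives $\mathbb EI\ge n^{-A}$. We have $X_{t+1}\ge X_t-R+I$ and $2^{R-I}\le2^R-I/2$. For large $n$, the conditional expectation therefore satisfies
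$$\mathbb E2^{-X_{t+1}}\le2^{-X_t}\big(1+2n^{1-4A}-n^{-A}/2\big)\le2^{-X_t}.$$
If $X_t=n_*$, then the bound on $\mathbb E2^R$ alone gives $\mathbb E2^{-X_{t+1}}\le2^{-X_t}+2^{-n_*}$.

Let $\sigma$ be the first integer time with $X_\sigma=0$. Summing these bounds over time yields
$$\mathbb P(\sigma\le t)\le\mathbb E2^{-X_{t\wedge\sigma}}\le(t+1)2^{-n_*}.$$
Take $t=\lceil2^{n_*/2}\rceil$. With probability tending to $1$, some trap is still active at time $t$. Hence $T_n\ge2^{n_*/2}\ge\exp(n^{1-o(1)})$. ∎
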